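\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\G}{{\mathcal G}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Lyapunov 1-forms for flows:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a flow on a compact metric space $X$ and let $Y$ be a closed invariant set. We determine exactly which classes $\xi\in\check H^1(X;\R)$ contain a Lyapunov one-form for $(\Phi,Y)$. This removes the isolation and local connectedness hypotheses from a theorem of Farber, Kappeler, Latschev and Zehnder. For forms with a Sard-type property, which include all smooth ones, we give simpler criteria in terms of chains and of invariant measures. For general continuous forms no Borel criterion exists, even on the circle.
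\end{abstract}

\section{Introduction}

By a theorem of C.~Conley \cite{C}, every flow $\Phi(x,t)=x\cdot t$ on a compact metric space $X$ has a continuous function which is constant on the components of the chain recurrent set $R$ and strictly decreasing along the orbits in $X-R$. Such a function says nothing about the motion inside $R$. To detect part of that motion, M.~Farber, T.~Kappeler, J.~Latschev and E.~Zehnder \cite{FKLZ1} replaced functions by continuous closed one-forms (see \S\ref{forms}).

Throughout, $\Phi$ is a continuous flow on a compact metric space $(X,d)$, the set $Y\subset X$ is closed and invariant, and $\xi\in\check H^1(X;\R)$. Given a representative $\omega$ of $\xi$, we write
$$c(x,t)=\int_x^{x\cdot t}\omega$$
for its integral along the orbit.

\begin{definition}[\cite{FKLZ1}]
A continuous closed one-form $\omega$ is a Lyapunov one-form for $(\Phi,Y)$ if
\begin{enumerate}
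\item[{\rm(L1)}] $c(x,t)<0$ whenever $x\notin Y$ and $t>0$;
\item[{\rm(L2)}] near $Y$ one has $\omega=df$, with $f$ constant on each component of $Y$.
\end{enumerate}
\end{definition}

The class $\xi$ determines a closed invariant set $R_\xi\subset R$. It consists of the points lying on arbitrarily fine closed chains on which $\xi$ vanishes (see \S\ref{chains}). Put $C_\xi=R-R_\xi$. A $(\delta,T)$-cycle at $x$ is an orbit segment of duration at least $T$ which starts at $x$ and ends within $\delta$ of $x$, closed up by a short path.

\begin{theorem}[{\cite[Theorem 2]{FKLZ1}}]\label{old}
Let $X$ be locally path connected. The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $C_\xi$ is closed and $\xi$ contains a Lyapunov one-form for $(\Phi,R_\xi)$;
\item $\xi|_{R_\xi}=0$, and for some $\delta>0$, $T>1$ the value of $\xi$ on each $(\delta,T)$-cycle at a point of $C_\xi$ is at most $-1$.
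\end{enumerate}
\end{theorem}

This does not decide the existence question when $C_\xi$ accumulates on $R_\xi$. Our purpose is to decide it in all cases, and for every $Y$. To do so we enlarge the supply of cycles.

\begin{definition}\label{gen}
Suppose that $\xi|_Y=0$, and choose a representative $\omega$ vanishing near $Y$. Let $\G$ be the smallest closed subset of $X\times X\times\R$ such that
\begin{enumerate}
\item[{\rm(G1)}] $(x,x\cdot t,a)\in\G$ if $t\ge0$ and $a\le c(x,t)$;
\item[{\rm(G2)}] $(x,y,0)\in\G$ if $x$ and $y$ lie in the same component of $Y$;
\item[{\rm(G3)}] $(x,y,a)\in\G$ and $(y,z,b)\in\G$ imply $(x,z,a+b)\in\G$.
\end{enumerate}
A triple $(x\cdot1,x,a)\in\G$ is called a generalized cycle at $x$. Its period is $c(x,1)+a$.
\end{definition}

Thus a generalized cycle follows the flow for unit time and then returns by concatenating orbit segments and moves within components of $Y$ and passing to limits, these operations being repeated indefinitely. Another choice $\omega+du$ of the representative replaces $a$ by $a+u(y)-u(x)$ in every triple $(x,y,a)$, so the periods depend only on $\xi$.

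For a metric $D$ on $X$, put $D_Y(x,y)=0$ if $x,y$ lie in the same component of $Y$, and $D_Y(x,y)=D(x,y)$ otherwise. Our main result is the following.

\begin{theorem}\label{main}
For arbitrary $X,\Phi,Y,\xi$ the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\xi$ contains a Lyapunov one-form for $(\Phi,Y)$;
\item $\xi|_Y=0$, and every generalized cycle at a point of $X-Y$ has negative period;
\item $\xi|_Y=0$, and the topology of $X$ is induced by a metric $D$ such that for each $x\in X-Y$
\begin{equation}\label{metric}
\sup\ \sum_{i=1}^N\bigl[c(x_{i-1},t_i)-D_Y(x_{i-1}\cdot t_i,x_i)\bigr]<0 .
\end{equation}
Here $c$ is as in Definition \ref{gen}, and the supremum is over all finite sequences $x_0=x,x_1,\dots,x_N=x$ and times $t_i\geq0$ with $t_1=1$.
\end{enumerate}
If $Y=R_\xi$, only the points of $C_\xi$ have to be considered in {\rm(ii)}.
\end{theorem}

One would prefer a criterion involving only ordinary chains. We show that there is one as soon as a mild condition is imposed on the form, and that there is none otherwise.

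\begin{definition}
A Lyapunov one-form for $(\Phi,Y)$ is tame if the set $f(Y)$, with $f$ as in {\rm(L2)}, is nowhere dense in $\R$.
\end{definition}

Two choices of $f$ differ on $Y$ by a locally constant function, so the choice does not matter. In the \emph{smooth case}, $X$ is a closed manifold and $\Phi$ is generated by a $C^\infty$ vector field $v$. As in \cite{FKLZ2,La}, a \emph{smooth Lyapunov one-form} is then a closed $C^\infty$ form which is exact near $Y$, vanishes at the points of $Y$, and satisfies $\omega(v)<0$ on $X-Y$.

A \emph{$\delta$-step} from $x$ to $y$ is a triple $(x,t,y)$ with $1\le t\le2$ and $d(x\cdot t,y)<\delta$. For $\delta$-steps \emph{relative to $Y$} we also allow $t=0$ when $d(x,Y)<\delta$. The \emph{gain} of a step is $c(x,t)+\omega(x\cdot t,y)$, where the second term is the increment of a local primitive of $\omega$ across the jump. A \emph{$\delta$-chain} is a finite nonempty sequence of consecutive $\delta$-steps, and its gain is the sum of their gains. The gain of a closed chain is its \emph{period}. Consider two conditions:
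\begin{enumerate}
\item[(P$_Y$)] for some $\delta>0$, all closed $\delta$-chains relative to $Y$ have period $\le0$;
\item[(N$_Y$)] for each $x\notin Y$ there is $\delta>0$ such that no closed $\delta$-chain relative to $Y$ based at $x$ has period $0$.
\end{enumerate}
We write (P) for (P$_\emptyset$), which concerns ordinary chains only.

Adapting a notion of Latschev \cite{La}, we call a positive Radon measure $\mu$ on $X-Y$ \emph{coherent} if $\int(u(x\cdot t)-u(x))\,d\mu=0$ for all $t>0$ and all continuous $u:X\to\R$ which are locally constant near $Y$. If $\xi|_Y=0$, we put $\langle\xi,\mu\rangle=\int c(x,1)\,d\mu$, using any representative vanishing near $Y$. These integrands have compact support in $X-Y$.

\begin{theorem}\label{tame}
For arbitrary $X,\Phi,Y,\xi$ the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\xi$ contains a tame Lyapunov one-form for $(\Phi,Y)$;
\item {\rm(N$_Y$)} and {\rm(P$_Y$)} hold;
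\item {\rm(N$_Y$)} holds, $\xi|_Y=0$, and $\langle\xi,\mu\rangle<0$ for every coherent $\mu\ne0$.
\end{enumerate}
In the smooth case they are also equivalent to
\begin{enumerate}
\item[{\rm(d)}] $\xi$ contains a smooth Lyapunov one-form for $(\Phi,Y)$.
\end{enumerate}
\end{theorem}

For $Y=R_\xi$ condition (N$_Y$) is automatic, and we obtain:

\begin{corollary}\label{cor1}
The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item {\rm(P)} holds;
\item $\xi$ contains a tame Lyapunov one-form for $(\Phi,R_\xi)$;
\item $\xi$ contains a tame Lyapunov one-form for $(\Phi,Y)$ for some $Y$;
\item $\xi|_{R_\xi}=0$, and $\langle\xi,\mu\rangle<0$ for every coherent $\mu\neq0$ on $X-R_\xi$.
\end{enumerate}
Every $Y$ as in {\rm(iii)} contains $R_\xi$. If the closure of $C_\xi$ meets at most countably many components of $R_\xi$, the word ``tame'' may be omitted in {\rm(ii)}.
\end{corollary}

Theorem \ref{old} concerns the case where the closure of $C_\xi$ meets no component of $R_\xi$. The countability hypothesis is sharp (\S\ref{examples}, Example 1), and without it the nature of the problem changes:

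\begin{prop}\label{borel}
Let $\xi=[d\theta]\in H^1(S^1;\R)$. The smooth vector fields on $S^1$ for which $\xi$ contains a Lyapunov one-form for $(\Phi,R_\xi)$ form a non-Borel set in the $C^\infty$ topology.
\end{prop}

By contrast, (P) defines an $F_\sigma$ set, since the existence of a closed $\delta$-chain of positive period is an open condition. So neither (P) nor any other Borel condition can replace (ii) and (iii) in Theorem \ref{main}.

We now compare these results with earlier work. The closest is that of T.~Marty \cite{Ma}, who calls a class satisfying (P) \emph{quasi-Lyapunov}. He works on a compact connected manifold, with the Abelian cover $\tilde X_\xi$ associated with $\xi$. An \emph{equivariant Lyapunov map} in his sense is a continuous $F:\tilde X_\xi\to\R$ whose differential is the lift of a form in $\xi$, which is strictly decreasing off the chain recurrent set of the lifted flow, and which is constant on chain classes and takes different values on different ones. Marty proves that (P) implies the existence of such a map, which can be taken smooth for smooth flows. Thus on manifolds the implication (i)$\Rightarrow$(ii) of Corollary \ref{cor1} is in essence due to him. He proves the converse for integral classes, and asks whether some form of converse holds for real classes \cite[Question 2]{Ma}. Theorem \ref{tame} gives one.

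\begin{corollary}\label{cor2}
On a compact connected manifold, a real class $\xi$ satisfies {\rm(P)} if and only if $\xi|_{R_\xi}=0$ and $\xi$ admits an equivariant Lyapunov map.
\end{corollary}

We do not decide whether the condition $\xi|_{R_\xi}=0$ can be omitted here.

For smooth forms, the case $Y=\emptyset$ of the criterion (c) goes back to S.~Schwartzman \cite{Sc}, and the case where $Y=R_\xi$ and $C_\xi$ is closed is in \cite{FKLZ2}. Latschev \cite{La} proved the criterion by coherent measures for isolated invariant sets $Y$. For general $Y$ he gave a dual reformulation in terms of currents and, for rational $\xi$, a reduction to the isolated case. He also identified $R_\xi$ as the intersection of all admissible $Y$ when $\xi$ is rational. Theorem \ref{tame} and Corollary \ref{cor1} give dynamical answers to his Questions 2 and 3 for all real classes and all closed invariant sets. Example 2 shows that (N$_Y$) cannot be dropped from (c).

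For $\xi=0$, the equivalence (i)$\Leftrightarrow$(ii) of Theorem \ref{main} amounts to J.~Auslander's theorem on generalized recurrence \cite{Au,Ak}, applied after collapsing the components of $Y$. The use of a variable metric in (iii) follows A.~Fathi and P.~Pageault \cite{FP}. The separation step in \S\ref{separation} is akin to V.~Levin's duality for costs satisfying the triangle inequality \cite{Le}.

\section{Closed one-forms on compact metric spaces}\label{forms}

A continuous closed one-form $\omega$ is given by continuous functions $\varphi_i$ on the members $U_i$ of an open cover, with $\varphi_i-\varphi_j$ constant near each point of $U_i\cap U_j$. We use the following facts from \cite[\S2]{FKLZ1}. Every class in $\check H^1(X;\R)$ has such a representative. Two forms are cohomologous exactly when they differ by some $du$. A form on a closed subset extends to a representative of any class extending its own. By the continuity of \v Cech cohomology, $\xi|_Y=0$ therefore holds if and only if some representative of $\xi$ vanishes near $Y$.

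Choose finitely many compact sets $K_i\subset U_i$ whose interiors cover $X$. Choose $\rho>0$ so that every set of diameter at most $\rho$ lies in some $K_i$, and $\varphi_i-\varphi_j$ takes equal values at points of $K_i\cap K_j$ at distance at most $\rho$. Then
$$\omega(x,y)=\varphi_i(y)-\varphi_i(x),\qquad x,y\in K_i,\quad d(x,y)\le\rho,$$
is a well defined, bounded, continuous function, and
\begin{equation}\label{triple}
\omega(x,y)+\omega(y,z)=\omega(x,z)\quad\mbox{if }\operatorname{diam}\{x,y,z\}\le\rho .
\end{equation}
If $\omega=df$ near a compact set $K$, then $\omega(x,y)=f(y)-f(x)$ for $x\in K$ and $d(x,y)$ smaller than a fixed constant.

The function $c$ is continuous and satisfies $c(x,t+s)=c(x,t)+c(x\cdot t,s)$. For every $T$ and all sufficiently close points $x,x'$ we have
\begin{equation}\label{square}
c(x',t)-c(x,t)=\omega(x\cdot t,x'\cdot t)-\omega(x,x'),\qquad |t|\le T .
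\end{equation}
Indeed, the two sides agree at $t=0$, and by (\ref{triple}) their difference is locally constant in $t$.

We shall use the standard averaging along the flow (cf.\ \cite{Sc}). Put $\psi(x)=\int_0^1c(x,s)\,ds$ and $\bar\omega=\omega+d\psi$. Then
\begin{equation}\label{average}
\int_x^{x\cdot t}\bar\omega=\int_0^1\bigl[c(x,t+s)-c(x,s)\bigr]ds=\int_0^tc(x\cdot s,1)\,ds .
\end{equation}
If $\omega$ satisfies (L2), then $\psi=0$ on $Y$. If $\omega$ vanishes near $Y$, so does $\psi$. In the smooth case $\bar\omega=\int_0^1\Phi_s^*\omega\,ds$ for smooth $\omega$.

\begin{lemma}\label{sum}
Let $\omega\in\xi$ vanish near $Y$. Suppose that for each $p\in X-Y$ there is a continuous function $u_p$, constant on the components of $Y$, such that
\begin{equation}\label{sub}
c(x,1)+u_p(x\cdot1)-u_p(x)\le0\ \mbox{ for all }x,\ \mbox{ with strict inequality at }x=p.
\end{equation}
Then $\xi$ contains a Lyapunov one-form for $(\Phi,Y)$. If the $u_p$ are locally constant near $Y$, it can be chosen tame. If moreover we are in the smooth case and $\omega$ and the $u_p$ are smooth, it can be chosen to be a smooth Lyapunov one-form.
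\end{lemma}

\begin{proof}
If $Y=X$, take $\omega=0$. Otherwise choose a sequence $u_k=u_{p_k}$ such that the open sets on which (\ref{sub}) is strict cover $X-Y$. For $k\ge2$ choose $0<\lambda_k\le2^{-k}$ with $\lambda_k\|u_k\|_\infty\le2^{-k}$. Define $\lambda_1>0$ by $\sum\lambda_k=1$, and put $u=\sum\lambda_ku_k$. The form $\omega'=\omega+du$ satisfies (L2) with $f=u$, and $\int_x^{x\cdot1}\omega'<0$ for $x\notin Y$. By (\ref{average}), $\bar\omega'$ is a Lyapunov one-form. It has a primitive near $Y$ which equals $u$ on $Y$.

Suppose that each $u_k$ is locally constant near $Y$, so that it takes a finite number $n_k$ of values on $Y$ (we may assume $Y\neq\emptyset$). Require also $\lambda_k\|u_k\|_\infty\le2^{-k}/(n_1\cdots n_{k-1})$ for $k\geq2$. For every $k$, the compact set $u(Y)$ is then covered by intervals of total length at most $2^{1-k}$. Hence it is nowhere dense.

In the smooth case require also $\lambda_k\|u_k\|_{C^k}\le2^{-k}$ for $k\ge2$. Then $\omega'$ and $\bar\omega'$ are smooth and vanish at the points of $Y$, and $\bar\omega'(v)(x)=\int_x^{x\cdot1}\omega'<0$ for $x\notin Y$.
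\end{proof}

\section{Chains and the set $R_\xi$}\label{chains}

We always take $\delta<\rho$. Replacing $\omega$ by $\omega+du$ adds $u(y)-u(x)$ to the gain of every sufficiently fine step from $x$ to $y$. So the periods of sufficiently fine closed chains depend only on $\xi$. If $X$ is locally path connected, they are the values of $\xi$ on the homology classes associated with these chains in \cite{FKLZ1}.

\begin{lemma}\label{move}
For each $\delta$ there is $\delta'\in(0,\delta)$ with the following property. If the vertices of a $\delta'$-chain relative to $Y$ are moved by less than $\delta'$, the times being kept, the result is a $\delta$-chain relative to $Y$. If the initial vertex moves from $x$ to $x'$ and the final one from $y$ to $y'$, the gain changes by $\omega(y,y')-\omega(x,x')$. In particular, periods of closed chains are preserved.
\end{lemma}

\begin{proof}
For one step this follows from the uniform continuity of $\Phi$ on $X\times[0,2]$ and from (\ref{triple}) and (\ref{square}). For a chain, the terms at the intermediate vertices cancel.
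\end{proof}

We define $R_\xi$ as the set of points at which there are closed $\delta$-chains of period zero for every $\delta$. Omitting the condition on the period gives $R$. These sets are closed by Lemma \ref{move}. They are invariant because, by (\ref{square}), $\Phi_s$ takes a sufficiently fine step $(x,t,y)$ to a fine step and changes its gain by $c(y,s)-c(x,s)$.

The definitions in \cite{C,FKLZ1} use orbit segments of duration at least $T$, for every $T>1$, but give the same sets. In one direction, long segments can be cut into steps. In the other, fix an integer $m\ge T$ and run $m$ times through a very fine closed chain. Replace each block of $m$ steps by one orbit segment of the same total duration, followed by one jump. By uniform continuity the new jumps are small, and by (\ref{triple}) and (\ref{square}) the gain of each block is unchanged.

\begin{lemma}\label{rel}
For $Y=R_\xi$, condition {\rm(N$_Y$)} holds, and {\rm(P$_Y$)} is equivalent to {\rm(P)}.
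\end{lemma}

\begin{proof}
Given $\delta$, take $\delta'$ from Lemma \ref{move}. Let $(x,0,y)$ be a $\delta'/2$-step relative to $R_\xi$, and choose $z\in R_\xi$ with $d(x,z)<\delta'/2$. Take an ordinary closed $\delta'$-chain of period zero at $z$, and move its initial vertex to $x$ and its final vertex to $y$. This gives an ordinary $\delta$-chain from $x$ to $y$ of gain $\omega(z,y)-\omega(z,x)=\omega(x,y)$. Hence every closed $\delta'/2$-chain relative to $R_\xi$ can be replaced by an ordinary closed $\delta$-chain with the same base point and period. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove (i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i). Each of the three conditions includes or implies $\xi|_Y=0$. We may therefore fix a representative $\omega$ vanishing on an open set $O\supset Y$.

\subsection{Necessary conditions}

Let $\omega+du$ be a Lyapunov one-form. By (L2), $u$ is constant on the components of $Y$, and $c(x,t)\le u(x)-u(x\cdot t)$ for all $x$ and all $t\ge0$. The metric $D(x,y)=d(x,y)+|u(x)-u(y)|$ induces the topology of $X$, and $-D_Y(x,y)\le u(x)-u(y)$. Apply these inequalities to all terms in (\ref{metric}) except $c(x,1)$. The sum is then at most $c(x,1)+u(x\cdot1)-u(x)$, which is negative for $x\notin Y$. This proves (iii).

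Assume (iii). Let $S(x,y)\in(-\infty,+\infty]$ be the supremum of the sums in (\ref{metric}) over all sequences from $x$ to $y$, with arbitrary $t_i\ge0$. Adding a term of duration zero at each end shows that
$$S(x',y')\ge S(x,y)-D(x,x')-D(y,y').$$
Hence the set $\{(x,y,a):a\le S(x,y)\}$ is closed. It satisfies (G1)--(G3), so it contains $\G$. A generalized cycle at $x\notin Y$ therefore has period at most $c(x,1)+S(x\cdot1,x)$, which is negative by (\ref{metric}). This proves (ii).

If $Y=R_\xi$ and $L$ is Conley's function, the closed set $\{(x,y,a):L(y)\le L(x)\}$ also satisfies (G1)--(G3). So there are no generalized cycles at points of $X-R$, which proves the last statement of the theorem.

\subsection{Constructing a Lyapunov 1-form: a bound for $\G$}

By (G1) with $t=0$ and (G3), a triple stays in $\G$ when its last entry is decreased. The next two lemmas say that elements of $\G$ can be cut like orbit segments.

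\begin{lemma}\label{first}
If $(x,y,a)\in\G$, then either $y=x\cdot t$ and $a\le c(x,t)$ for some $t\in[0,1]$, or $(x\cdot1,y,a-c(x,1))\in\G$.
\end{lemma}

\begin{proof}
The triples satisfying one of the two alternatives form a closed subset $\G'\subset\G$. It satisfies (G1). It satisfies (G2), because for $x\in Y$ the point $x\cdot1$ lies in the component of $x$ and $c(x,1)=0$.

To check (G3), let $(x,y,a),(y,z,b)\in\G'$. If the first triple satisfies the second alternative, so does the composite. If both satisfy the first alternative, the composite is covered by (G1). In the remaining case $y=x\cdot t$, $a\le c(x,t)$ and $(x\cdot(t+1),z,b-c(x\cdot t,1))\in\G$. Now
$$a'=a-c(x,1)+c(x\cdot t,1)\le c(x\cdot1,t),$$
so $(x\cdot1,x\cdot(t+1),a')\in\G$. Composing gives $(x\cdot1,z,a+b-c(x,1))\in\G$. By minimality, $\G'=\G$.
\end{proof}

\begin{lemma}\label{middle}
If $(x,y,a)\in\G$ and $0<r<a$, there is $z\in X-O$ such that $(x,z,r)\in\G$ and $(z,y,a-r)\in\G$.
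\end{lemma}

\begin{proof}
Let $\G'$ be the set of triples in $\G$ for which the conclusion holds for all $r\in(0,a)$. It is closed, since $X-O$ is compact, and it satisfies (G2) trivially.

For a triple as in (G1), let $s$ be the first positive time with $c(x,s)=r$, and put $z=x\cdot s$. Then $z\notin O$, since otherwise $c(x,\cdot)$ would be constant near $s$. This point has the required properties.

Let $(x,y,a),(y,w,b)\in\G'$ and $0<r<a+b$. If $r<a$, cut the first triple at $r$ and compose its second part with the second triple. If $r>a$, cut the second triple at $r-a$ and compose the first triple with its first part. The case $r=a$ follows from these by compactness of $X-O$. Thus $\G'$ satisfies (G3), and $\G'=\G$.
\end{proof}

\begin{lemma}\label{bound}
If {\rm(ii)} holds, there is $C\ge0$ such that $a\le C$ for all $(x,y,a)\in\G$.
\end{lemma}

\begin{proof}
Suppose not, and fix $M>\max_{X\times[0,1]}|c|$. For any $n$, apply Lemma \ref{middle} $n$ times, with $r=M$, to a triple with $a>nM$. We obtain $z_1,\dots,z_n\in X-O$ with $(z_i,z_{i+1},M)\in\G$. Consequently $(z_i,z_j,M)\in\G$ for all $i<j$.

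As $n\to\infty$, the smallest of the distances $d(z_i,z_j)$ tends to zero. Since $\G$ is closed, $(z,z,M)\in\G$ for some $z\in X-O$. The first alternative of Lemma \ref{first} is excluded by the choice of $M$. The second gives a generalized cycle of period $M>0$ at $z\notin Y$, contradicting (ii).
\end{proof}

\subsection{Second step: separation}\label{separation}

We use the following theorem of L.~Nachbin (\cite[Chapter I]{N}; see also \cite{Mi} for preorders).

\smallskip
\emph{Let $\succeq$ be a closed, reflexive, transitive relation on a compact Hausdorff space $E$. Let $A,B\subset E$ be closed sets such that $b\succeq a$ holds for no $a\in A$, $b\in B$. Then there is a continuous $F:E\to[0,1]$ with $F|_A=1$, $F|_B=0$, and $F(e)\ge F(e')$ whenever $e\succeq e'$.}
\smallskip

Assume (ii). On $E=X\times[-\infty,+\infty]$ declare $(x,s)\succeq(y,s')$ if $s=+\infty$, or $s'=-\infty$, or $s,s'$ are finite and $(x,y,s'-s)\in\G$. This relation is reflexive and transitive. It is closed by Lemma \ref{bound}: if a limit of related pairs has $s<+\infty$ and $s'>-\infty$, the inequality $s'\le s+C$ forces both to be finite, and $\G$ is closed.

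Fix $p\notin Y$ and $\ell>C+|c(p,1)|$, and put
$$A=\{(p,0)\}\cup\bigl(X\times[\ell,+\infty]\bigr),\qquad B=\{(p\cdot1,c(p,1))\}\cup\bigl(X\times[-\infty,-\ell]\bigr).$$
The relation $(p\cdot1,c(p,1))\succeq(p,0)$ would give a generalized cycle of period zero at $p$. All other relations $b\succeq a$ are excluded by Lemma \ref{bound}. Let $F$ be given by Nachbin's theorem, and define the continuous function
$$u_p(x)=\int_{-\ell}^{\ell}F(x,s)\,ds .$$
Since $F(y,s)$ is $0$ for $s\le-\ell$ and $1$ for $s\ge\ell$, we have $\int_\R[F(y,s+a)-F(y,s)]\,ds=a$. Hence for $(x,y,a)\in\G$
$$u_p(x)-u_p(y)-a=\int_\R\bigl[F(x,s)-F(y,s+a)\bigr]ds\ \ge\ 0,$$
the integrand being nonnegative.

By (G2), $u_p$ is constant on the components of $Y$. By (G1), it satisfies the inequality in (\ref{sub}). For the triple $(p,p\cdot1,c(p,1))$ the integrand equals $1$ at $s=0$, so the inequality is strict at $p$. Lemma \ref{sum} now gives (i). \qed

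\section{Proof of Theorem \ref{tame}}

In this section all steps and chains are relative to $Y$.

\subsection{Necessary conditions}

If (d) holds, $Y$ consists of critical points of a smooth primitive $f$. By Sard's theorem the compact set $f(Y)$ is nowhere dense. In particular $f$ is constant on the components of $Y$, and (a) holds.

Assume (a), and let $\omega$ be a tame Lyapunov one-form, with $\omega=df$ on an open set $U\supset Y$. Let $V\supset Y$ be any open set with $\overline V\cdot[0,2]\subset U$. We claim that for small $\delta$ every closed $\delta$-chain has period $\le0$, and that the period is negative if one of the steps starts outside $V$. Since $V$ can be chosen to miss any given point of $X-Y$, this implies (b).

By compactness there is $a>0$ with $c(x,t)\le-a$ for $x\notin V$ and $t\ge1$. For small $\delta$, every step starting outside $V$ has $t\ge1$ and gain at most $-3a/4$, while every step $(x,t,y)$ with $x\in\overline V$ has $y\in U$ and gain $f(y)-f(x)$.

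By tameness there is a finite set $\Lambda\subset\R-f(Y)$ which meets $[f(x),f(x)+a/4)$ for every $x\in\overline V$. The levels in $\Lambda$ act as barriers, as in the classical case (cf.\ \cite[\S1]{Ma}). Indeed, let $e\in\Lambda$ and $K_e=\overline V\cap\{f\le e\}$. For $x\in K_e$ and $t\in[1,2]$ we have $f(x\cdot t)<e$. This follows from (L1) if $x\notin Y$, and from $e\notin f(Y)$ if $x\in Y$. By compactness these values are bounded away from $e$. So are the values of $f$ at the points of $K_e$ close to $Y$. After decreasing $\delta$, every step starting in $K_e$ therefore ends in $\{f<e\}$. It follows that a chain whose steps all start in $V$ has gain less than $a/4$.

Consider now a closed $\delta$-chain, and let $n$ be the number of its steps starting outside $V$. If $n=0$, the period telescopes to zero. Otherwise the remaining steps form, cyclically, at most $n$ chains of the kind just considered. The period is then at most $-3na/4+na/4<0$. This proves the claim.

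\subsection{Constructing a tame Lyapunov 1-form}

We begin with a decomposition into short cycles; similar reductions appear in \cite{FKLZ1} and \cite{Ma}.

\begin{lemma}\label{gap}
If {\rm(P$_Y$)} holds, there are $\delta_1,\kappa,C>0$ such that every $\delta_1$-chain has gain at most $C$, and every closed $\delta_1$-chain has period either $0$ or at most $-\kappa$.
\end{lemma}

\begin{proof}
Let $\delta_0<\rho$ be as in (P$_Y$), and let $\delta_1$ correspond to $\delta_0$ in Lemma \ref{move}. Let $Q$ be a finite set whose open $\delta_1$-neighborhood is $X$. Moving vertices into $Q$ turns a $\delta_1$-chain into a $\delta_0$-chain. This changes gains by a bounded amount and preserves periods.

For $p,q\in Q$, the function $t\mapsto c(p,t)+\omega(p\cdot t,q)$ is locally constant on the compact set $\{t\in[1,2]:d(p\cdot t,q)\le\delta_0\}$, by (\ref{triple}). So the $\delta_0$-steps with both ends in $Q$ have only finitely many different gains.

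By successively removing closed subchains, a chain with vertices in $Q$ splits into closed chains of at most $|Q|$ steps each, and a remainder of fewer than $|Q|$ steps. The remainder is empty if the chain is closed. The periods of the closed pieces belong to a fixed finite subset of $(-\infty,0]$. Both claims follow.
\end{proof}

\begin{lemma}\label{block}
Assume {\rm(b)}. Let $\omega$ be any representative of $\xi$ and let $p\in X$. There is a continuous function $u$ such that $\omega+du$ vanishes near $Y$ and
$$c(x,1)+u(x\cdot1)-u(x)\le0\quad\mbox{for all }x,$$
with strict inequality at $x=p$ if $p\notin Y$. In the smooth case, $u$ can be taken smooth if $\omega$ is.
\end{lemma}

\begin{proof}
Take $\delta\le\delta_1$. If $p\notin Y$, use (N$_Y$) and Lemma \ref{gap} to choose $\delta$ so that all closed $\delta$-chains at $p$ have period at most $-\kappa$. Put $b(p)=0$ and $b(y)=-C-\kappa$ for $y\ne p$. In the manner of weak KAM theory, define
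$$h(x)=\sup\,\bigl[\operatorname{gain}(\gamma)+b(\mbox{end point of }\gamma)\bigr].$$
Here $\gamma$ runs over the $\delta$-chains starting at $x$ and the empty chain at $x$. The function $h$ is bounded, and for every $\delta$-step $(x,t,y)$
\begin{equation}\label{dyn}
c(x,t)+\omega(x\cdot t,y)+h(y)\le h(x).
\end{equation}
If $x=p\notin Y$, the left side is at most $-\kappa$, whereas $h(p)\ge0$.

Cover $X$ by finitely many open balls $B_j$ of radius $\delta/4$, with centers $q_j$. Let $\{\chi_j\}$ be a subordinate partition of unity, smooth in the smooth case. For $x\in B_j$ put
$$u_j(x)=\sup_{y\in B_j}\bigl[\omega(x,y)+h(y)\bigr].$$
By (\ref{triple}), $u_j(x)=\omega(x,q_j)+{\rm const}$. Hence $u=\sum\chi_ju_j$ is continuous, and it is smooth if $\omega$ is. Moreover,
\begin{equation}\label{between}
h(x)\le u(x)\le\sup_{d(x,y)<\delta/2}\bigl[\omega(x,y)+h(y)\bigr].
\end{equation}
Combining (\ref{dyn}) and (\ref{between}) gives $c(x,1)+u(x\cdot1)\le h(x)\le u(x)$. At $x=p\notin Y$, the first inequality holds with a margin of $\kappa$.

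Finally, let $d(x,Y)<\delta/2$ and $d(x,y)<\delta/2$. Both $(x,0,y)$ and $(y,0,x)$ are $\delta$-steps, so (\ref{dyn}) gives $h(x)=\omega(x,y)+h(y)$. By (\ref{between}), $u=h$ on the $\delta/2$-neighborhood of $Y$, and $\omega+du$ vanishes there.
\end{proof}

Assume (b). Lemma \ref{block} provides a representative of $\xi$ vanishing near $Y$, smooth in the smooth case. In particular $\xi|_Y=0$. Applying the lemma again, to this representative, we obtain functions $u_p$ which satisfy (\ref{sub}) and are locally constant near $Y$. Lemma \ref{sum} gives (a) and (d).

If $\mu\ne0$ is coherent, take $p$ in its support and integrate (\ref{sub}). This gives $\langle\xi,\mu\rangle<0$, so (c) holds as well.

\subsection{Coherent measures}

It remains to deduce (P$_Y$) from (c). Let $\omega$ vanish near $Y$. Choose an open set $V\supset Y$ and $\delta_0>0$ such that $V$ contains the $\delta_0$-neighborhood of $Y$, all $\delta_0$-steps starting in $V$ have gain zero, and $\omega(x,y)=0$ whenever $x\in V$ and $d(x,y)<\delta_0$.

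\begin{lemma}\label{count}
For each open set $W\supset Y$ there are $N$ and $\delta$ such that a $\delta$-chain whose steps all start in $V$ has at most $N$ steps starting outside $W$.
\end{lemma}

\begin{proof}
Let $z\notin W$. There is $r_z\in(0,\delta_0/2)$ such that no $r_z$-chain of gain zero has both ends $x',x''$ in $V\cap B(z,r_z)$. Otherwise, moving both ends to $z$ by Lemma \ref{move} would give arbitrarily fine closed chains at $z$ of period $-\omega(x',x'')=0$, contrary to (N$_Y$).

Cover $X-W$ by $N$ such balls, and let $\delta<\delta_0$ be smaller than their radii. In a chain as in the statement, at most one step starts in each ball.
\end{proof}

Suppose that there are closed $\delta_n$-chains $\gamma_n$ of positive period, with $\delta_n\to0$. For large $n$, the number $m_n$ of steps of $\gamma_n$ starting outside $V$ is positive. By Lemma \ref{count}, for each $W$ at most $(N+1)m_n$ steps start outside $W$ once $n$ is large.

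Let $\mu_n$ be the time measure carried by the orbit segments of $\gamma_n$, divided by $m_n$. For a compact set $K\subset X-Y$, the choice $W=X-K\cdot[-2,0]$ shows that $\mu_n(K)\le2(N+1)$ for large $n$. So a subsequence converges vaguely on $X-Y$ to a Radon measure $\mu$. It is nonzero, because $\mu_n$ gives mass at least $1$ to the compact set $(X-V)\cdot[0,1]\subset X-Y$.

Let $\alpha$ be a closed one-form which vanishes near $Y$ and satisfies $\int_x^{x\cdot t}\alpha=\int_0^tg(x\cdot s)\,ds$ with $g$ continuous. The period of $\gamma_n$ computed with $\alpha$ is $m_n\int g\,d\mu_n$ plus the increments of $\alpha$ across the jumps. These increments vanish for the steps starting in a suitable neighborhood $W$ of $Y$. The other $O(m_n)$ increments tend to zero uniformly. Hence the period divided by $m_n$ tends to $\int g\,d\mu$.

Apply this first to the differential of $x\mapsto\int_0^tu(x\cdot s)\,ds$, where $u$ is locally constant near $Y$. The periods vanish and $g(x)=u(x\cdot t)-u(x)$, so $\mu$ is coherent. Then apply it to $\alpha=\bar\omega$. The periods are positive, and $g(x)=c(x,1)$ by (\ref{average}). Thus $\langle\xi,\mu\rangle\ge0$, contradicting (c). \qed

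\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{tame} and Lemma \ref{rel}, conditions (i), (ii) and (iv) are equivalent, and they imply (iii). If (iii) holds, then (P$_Y$) implies (P), and (N$_Y$) implies $R_\xi\subset Y$.

Suppose now that $\overline{C_\xi}$ meets at most countably many components of $R_\xi$. Let $\omega\in\xi$ be any Lyapunov one-form for $(\Phi,R_\xi)$, with primitive $f$ near $R_\xi$. If (P) fails, there are closed $\delta_n$-chains $\gamma_n$ of positive period with $\delta_n\to0$. We may assume that the unions of their orbit segments converge in the Hausdorff metric. The limit is connected, since the jumps tend to zero. It lies in $R$, since limits of vertices do by Lemma \ref{move}, and $R$ is invariant. Let $K$ be the component of $R$ containing this limit. It is a compact connected invariant set.

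If $K\subset R_\xi$, then $f$ is constant on $K$. Otherwise $K\cap R_\xi$ is a proper closed subset of the continuum $K$. By the boundary bumping theorem, each of its components meets the closure of $K-R_\xi\subset C_\xi$. In both cases the compact set $f(K\cap R_\xi)$ is at most countable, hence nowhere dense.

So $\omega|_K$ is a tame Lyapunov one-form for $(\Phi|_K,K\cap R_\xi)$. By Theorem \ref{tame}, all sufficiently fine closed chains in $K$ have period $\le0$. But for large $n$, Lemma \ref{move} allows us to move the vertices of $\gamma_n$ into $K$, producing arbitrarily fine closed chains in $K$ of positive period. This contradiction proves (P).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If (P) holds, an equivariant Lyapunov map exists by Marty's theorem quoted in the introduction, and $\xi|_{R_\xi}=0$ by Corollary \ref{cor1}.

Conversely, let $F$ be such a map. Give $\tilde X_\xi$ a lifted metric, invariant under the covering translations. The chain recurrent set $\tilde R$ of the lifted flow is the preimage of $R_\xi$ \cite[\S3.2]{FKLZ1}. So $dF$ descends to a form $\omega\in\xi$ satisfying (L1) for $Y=R_\xi$. Since $\xi|_{R_\xi}=0$, we have $\omega=df$ near $R_\xi$.

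For fixed $\delta$, being joined by $\delta$-chains in both directions is an equivalence relation on $\tilde R$. By the argument of Lemma \ref{move}, its classes are open, hence also closed, in $\tilde R$. They are unions of chain classes, and as $\delta$ varies they separate any two chain classes.

Let $Q\subset\tilde R$ be compact. For each such equivalence class $H$, the sets $F(Q\cap H)$ and $F(Q-H)$ are compact. They are disjoint, because $F$ distinguishes chain classes. These partitions separate the points of $F(Q)$, so $F(Q)$ is totally disconnected and hence nowhere dense. The set $f(R_\xi)$ is a finite union of translates of such sets. It is therefore nowhere dense, and $f$ is constant on the components of $R_\xi$. Thus $\omega$ is a tame Lyapunov one-form, and (P) follows from Corollary \ref{cor1}.
\end{proof}

\section{Examples}\label{examples}

{\bf Example 1.} Circle flows with a Cantor set of rest points are standard examples in the theory of generalized recurrence \cite{FP}. Let $K\subset S^1=\R/\Z$ be nonempty, compact and nowhere dense. Let $g\ge0$ be a smooth function with zero set $K$. Consider the flow of $g\,\partial/\partial\theta$ and the class $\xi=[d\theta]$.

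The form $-d\theta$ is a tame Lyapunov one-form for $(\Phi,K)$, so $R_\xi=R_{-\xi}\subset K$ by Corollary \ref{cor1}. Rest points belong to $R_\xi$, and hence $R_\xi=K$.

Condition (P) fails for $\xi$. To see this, lift the flow to $\R$ and start at a rest point $p$. Alternately flow for unit time and jump $\delta/2$ to the right, until the flow ends within $\delta$ of the rest point $p+1$; then jump to $p+1$. This gives a closed $\delta$-chain of period $1$. So $\xi$ contains no tame Lyapunov one-form, and in particular no smooth one. We claim that nevertheless
\begin{equation}\label{unc}
\mbox{$\xi$ contains a Lyapunov one-form for $(\Phi,R_\xi)$}\iff\mbox{$K$ is uncountable.}
\end{equation}

If $K$ is countable, every Lyapunov one-form for $(\Phi,K)$ is tame, so $\xi$ contains none. If $K$ is uncountable, it carries a probability measure without atoms. Let $m$ be its periodic lift to $\R$, and put $F(\theta)=2\int_0^\theta dm-\theta$. Then $F$ is continuous, $F(\theta+1)=F(\theta)+1$, and $F$ is strictly decreasing on each interval complementary to the lift of $K$. Thus $dF$ defines a form in $\xi$ satisfying (L1). It satisfies (L2), since $K$ lies in an open arc and its components are points. This proves (\ref{unc}), and shows that the countability hypothesis in Corollary \ref{cor1} is sharp.

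\begin{proof}[Proof of Proposition \ref{borel}]
Let $I_1,I_2,\dots$ be open arcs forming a basis of $S^1$. Choose smooth functions $\beta_n\ge0$, positive exactly on $I_n$, with $\|\beta_n\|_{C^n}\le2^{-n}$. For a nonempty compact subset $K$ of a fixed Cantor set in $S^1$, put
$$g_K=\sum_n\operatorname{dist}(K,I_n)\,\beta_n .$$
The zero set of $g_K$ is $K$, and $K\mapsto g_K$ is continuous from the Hausdorff metric to $C^\infty(S^1)$. By (\ref{unc}), the preimage of the set in the proposition is the family of uncountable compact subsets of the Cantor set. By a theorem of Hurewicz \cite[Theorem 27.5]{K}, this family is complete analytic, and in particular not Borel.
\end{proof}

\noindent{\bf Example 2.} We show that (N$_Y$) is needed in Theorem \ref{tame}(c). The example rests on the known phenomenon that a locally compact system may have no invariant Radon measure (cf.\ \cite{MR}).

Define $w\in[0,1]^\Z$ by $w(n)=2^{-j}$ if $n$ is a sum of $j\ge0$ distinct powers of $10$, and $w(n)=0$ otherwise. Let $\sigma$ be the shift. Then $\sigma^{10^i}w\to w/2$. The orbit closure of $w$ consists of $0$ and the points $2^{-k}\sigma^nw$ with $k\ge0$, $n\in\Z$. Indeed, after a shift, a nonzero limit of points $\sigma^{n_i}w$ has nonzero $0$-th coordinate. Then the $n_i$ are eventually sums of a fixed number of distinct powers of $10$. Along a subsequence, each exponent is constant or tends to infinity, and the limit has the stated form.

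Let $X$ be the suspension of this orbit closure, let $Y$ be the periodic orbit over $0$, and take $\xi=0$. A coherent measure is invariant, as one sees by taking $u$ with compact support in $X-Y$. The set $X-Y$ consists of countably many nonperiodic orbits, and on each of them an invariant Radon measure is a multiple of the time measure. Each of these orbits spends infinite time in some compact subset of $X-Y$, because $\sigma^{10^i}(2^{-k}w)\to2^{-k-1}w$. So there is no nonzero coherent measure, and the conditions of (c) other than (N$_Y$) hold.

However, $\sigma^{-i}w\to0$ and $\sigma^{5\cdot10^i}w\to0$. Every orbit thus accumulates on the connected set $Y$ in both time directions, and $(\Phi,Y)$ has no Lyapunov function.

\end{document}
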